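\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\perr}{p_{\mathrm{err}}}
\newcommand{\LS}{\phi_{\mathrm{LS}}}
\DeclareMathOperator{\Ra}{Ra}
\DeclareMathOperator{\dist}{dist}
\newcommand{\myparagraph}[1]{\paragraph{#1:}}

\title{\bf A short proof of the information-theoretic limits\\
on noisy sparsity recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wainwright showed that exhaustive least squares finds the support of an
$s$-sparse vector in $\RR^p$ from on the order of
$\max\{s\log(p/s),\,\M^{-2}\log(p-s)\}$ noisy Gaussian measurements, where
$\M$ is the smallest magnitude of a non-zero entry. We give a proof of about
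one page, with explicit constants. When comparing the true support with a
competitor, we let the true model fit the noise using only the columns that
the two supports share. The comparison then becomes a sum of independent
scalar terms, and one application of Markov's inequality settles it. No
$\chi^2$ tail bounds, auxiliary good events or eigenvalue calculations are
needed. We also give a short proof of the accompanying necessary condition.
\end{abstract}

\section{Introduction}

Consider an unknown vector $\beta^*\in\RR^p$ with $s$ non-zero entries,
observed through $n$ noisy linear measurements. The task of sparsity recovery
is to locate those entries exactly. The number of measurements needed when
computation is free is the benchmark for every practical method. For Gaussian
measurements, Wainwright~\cite{W07} bounded this number from above by
analyzing an exhaustive search, and from below by Fano's inequality.

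The upper bound is the harder result. Its difficulty comes from the unknown
coefficients: each candidate support determines a subspace, so comparing two
candidates involves two random projections that do not commute. The point of
this paper is that one of the projections can be replaced at the outset by a
projection nested with the other. What remains is a one-dimensional Gaussian
integral.

Section~\ref{SecPast} sets out the model and reviews earlier proofs, and
Section~\ref{SecResults} states the results. Section~\ref{SecAnalysis}
contains the proofs, and Section~\ref{SecConclusion} describes an extension.
The appendix shows how the constant in the sufficient condition must behave
when $s$ is close to $p$.

\subsection{Problem formulation and past work}\label{SecPast}

Let $S$ be the support of $\beta^*$, let $s=|S|$ with $1\le s<p$, and write
$\M=\min_{i\in S}|\beta^*_i|$. Logarithms are natural.

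\myparagraph{Observation model} We observe $X\in\RR^{n\times p}$ and
\begin{equation}\label{EqnModel}
Y=X\beta^*+W,
\end{equation}
where all entries of $X$ and of $W\in\RR^n$ are independent $N(0,1)$
variables. Any other noise variance $\sigma^2$ is covered by replacing $\M$
with $\M/\sigma$.

\myparagraph{Error metric} A decoder $\phi$ maps $(X,Y)$ to a subset of
$\{1,\dots,p\}$, and $\perr(\phi)=\PP[\phi(X,Y)\ne S]$. Recovery is
\emph{asymptotically reliable} if $\perr\to0$ as $n\to\infty$, where $p$, $s$
and $\M$ may vary with $n$. In~\cite{W07} the probability is also averaged over
a uniformly random support and over the non-zero values. Our upper bound holds
for each fixed $\beta^*$, and hence for any such average. It concerns the
decoder analyzed in~\cite{W07}, which we call $\LS$. This decoder knows only
$s$, and returns a set $U$ of size $s$ minimizing
\[
f(U)=\min_{\theta\in\RR^s}\|Y-X_U\theta\|_2^2,
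\]
where $X_U$ consists of the columns of $X$ indexed by $U$.

\myparagraph{Past work} The proof in~\cite{W07} takes a union bound over
competitors $U$, grouped by $k=|S\setminus U|$. For each $U$ it conditions on
a good event for the noise, and applies tail bounds for central and
non-central $\chi^2$ variables. Related analyses treat correlated or fixed
designs~\cite{W09,GZF,GA}, and comparable sample sizes are known for other
decoders~\cite{ASZ,NT}.

The simplest earlier proof that we know, and the closest to ours, is due to
Rahnama Rad~\cite{RR}. He conditions on $X$ and evaluates the moment
generating function of the quadratic form $f(S)-f(U)$ by a multivariate
Gaussian integral. He bounds the resulting inverse matrix and determinant
using the pairing of the eigenvalues of a difference of two projections, and
then averages over $X$. This bounds the probability of preferring $U$ to $S$ by
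\begin{equation}\label{EqnRad}
e^{k/2}\bigl(1+(3-2\sqrt2)\,\|\beta^*_{S\setminus U}\|_2^2\bigr)^{-(n-s)/2}.
\end{equation}
In the arXiv version, the sum over $k$ is then handled by a convexity argument
that needs a further condition on $(n,s,\M)$.

If the non-zero values are known to the decoder, no projections arise, and the
Chernoff bound factors over the observations as in classical random
coding~\cite{Gallager,BJ,CG}. Aksoylar and Saligrama~\cite{AS} obtain bounds
of similar shape for a decoder that knows a prior on the values. These results
do not cover $\LS$ with arbitrary $\beta^*$.

We keep the union bound of~\cite{W07} and the Chernoff method of~\cite{RR},
and our scalar integral is the classical random coding one. Projecting out the
shared columns $X_{S\cap U}$ is also a familiar device~\cite{W09,GZF,KAFP}.
What we have not seen before is its use as a one-sided bound \emph{before} the
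Chernoff step, which makes the case of unknown values factor just as the case
of known values does.

\subsection{Our contributions}\label{SecResults}

Our main contribution is the proof of the following result. Part~(b) is
Theorem~1 of~\cite{W07}, with an explicit constant.

\begin{theorem}[Sufficient conditions]\label{ThmSuff}
\leavevmode
\begin{enumerate}
\item[(a)] For all $n>s$, $p>s$ and every $\beta^*$ with $s$ non-zero entries,
\begin{equation}\label{EqnFinite}
\perr(\LS)\;\le\;\binom ps\,2^{\,s-n/2}+p^2\,2^{-(n-s)\M^2/8}.
\end{equation}
\item[(b)] Fix any $\alpha\in(0,1)$, let $s\le\alpha p$, and set
$C=\max\{32,\,8/\log(1/\alpha)\}$. If $(n-s)\M^2\to\infty$ and
\begin{equation}\label{EqnSuff}
n>C\max\Bigl\{s\log\frac ps,\ \frac{\log(p-s)}{\M^2}\Bigr\},
\end{equation}
then $\LS$ is asymptotically reliable.
\end{enumerate}
\end{theorem}

The restriction $s\le\alpha p$ covers both the sublinear and the linear regime
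of~\cite{W07}. It is not written in the statement there, but it cannot simply
be dropped. Appendix~\ref{AppDense} shows that if $s/p\to1$ is allowed, then
the statement is false for every constant $C$ and every decoder.

For completeness we also prove Theorem~2 of~\cite{W07}, for the same ensemble
of signals that is used there.

\begin{theorem}[Necessary conditions]\label{ThmNec}
Let $S$ be uniform among the sets of size $s$, and let $\beta^*_i=\M$ for all
$i\in S$. Every decoder $\phi$ satisfies
\begin{equation}\label{EqnConverse}
1-\perr(\phi)\;\le\;(1+s\M^2)^{n/2}\binom ps^{-1/2}.
\end{equation}
In particular, if $n<C'\M^{-2}\log(p/s)$ for a fixed $C'\in(0,1)$, then
$\perr(\phi)\ge1-p^{-(1-C')/2}$, and asymptotically reliable recovery is
impossible.
\end{theorem}

Sharper necessary conditions are known~\cite{WWR}, and we claim no new method
for Theorem~\ref{ThmNec}. Its proof is a standard change of measure
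(compare~\cite{VJ}) to the variance-matched null model of~\cite{RXZ}.

\myparagraph{Sublinear sparsity} The constant $C=32$ works whenever
$s\le3p/4$. If $\M^2=\Theta(1/s)$ and $s\le p^\gamma$ for a fixed $\gamma<1$,
the two theorems together place the threshold at $n=\Theta(s\log p)$.

\myparagraph{Linear and denser sparsity} If $s=\alpha p$ and
$\M^2=\Omega(p^{-1}\log p)$, then $\Theta(p)$ observations suffice. By
Appendix~\ref{AppDense}, our constant $C$ is within a factor of $8$ of the best
possible when $\alpha$ is near one. Part~(a) places no restriction on $s/p$.
It shows that $C=32$ works for \emph{all} $s<p$ if $\log(p/s)$ and $\log(p-s)$
in~\eqref{EqnSuff} are replaced by $\log(ep/s)$ and $\log p$.

\section{Analysis}\label{SecAnalysis}

\subsection{Notation and set-up}

Put $m=n-s$. Let $\Ra(X_U)$ be the column span of $X_U$, with
$\Ra(X_\emptyset)=\{0\}$, so that $f(U)=\dist^2(Y,\Ra(X_U))$. We use the
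estimates $(p/s)^s\le\binom ps\le(ep/s)^s$ and, for $z\sim N(0,1)$, the two
integrals
\begin{equation}\label{EqnGauss}
\EE\, e^{az}=e^{a^2/2}\quad(a\in\RR),\qquad
\EE\, e^{tz^2/2}=(1-t)^{-1/2}\quad(t<1).
\end{equation}

\subsection{Proof of Theorem~\ref{ThmSuff}}

\myparagraph{A single competitor} The decoder can err only if $f(U)\le f(S)$
for some $U\ne S$ of size $s$. The next lemma bounds the probability of each
such event, and improves both constants in~\eqref{EqnRad}.

\begin{lemma}\label{LemPair}
Let $|U|=s$, $k=|S\setminus U|\ge1$ and $b=\|\beta^*_{S\setminus U}\|_2$. Then
\[
\PP[f(U)\le f(S)]\;\le\;2^{k/2}\,(1+b^2/4)^{-m/2}.
\]
\end{lemma}

\begin{proof}
Write $X_{S\setminus U}\beta^*_{S\setminus U}=bG$, so that $G\sim N(0,I_n)$
and $G,W,X_U$ are independent. Condition on $X_U$, which has rank $s$ almost
surely. Choose an orthonormal basis $e_1,\dots,e_m$ of $\Ra(X_U)^\perp$, and
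extend it to an orthonormal basis $e_1,\dots,e_{m+k}$ of
$\Ra(X_{S\cap U})^\perp$. The coordinates $g_i=\langle e_i,G\rangle$ and
$w_i=\langle e_i,W\rangle$ are independent $N(0,1)$ variables. Since
$Y-(W+bG)\in\Ra(X_U)$ and $Y-W\in\Ra(X_S)$, we have
\begin{align}
f(U)&=\dist^2\bigl(W+bG,\Ra(X_U)\bigr)=\sum_{i=1}^{m}(w_i+bg_i)^2,\notag\\
f(S)&=\dist^2\bigl(W,\Ra(X_S)\bigr)\le\dist^2\bigl(W,\Ra(X_{S\cap U})\bigr)
=\sum_{i=1}^{m+k}w_i^2.\label{EqnKey}
\end{align}
By Markov's inequality and independence,
\[
\PP[f(U)\le f(S)]\le\EE\,e^{(f(S)-f(U))/4}
\le\Bigl(\EE\,e^{w_1^2/4}\Bigr)^{k}
\Bigl(\EE\,e^{-bg_1w_1/2-b^2g_1^2/4}\Bigr)^{m}.
\]
By~\eqref{EqnGauss}, the first expectation on the right is $\sqrt2$.
Integrating over $w_1$ and then over $g_1$, the second is
$\EE\,e^{-b^2g_1^2/8}=(1+b^2/4)^{-1/2}$.
\end{proof}

\myparagraph{Sum over competitors} We have $b^2\ge k\M^2$, and
$1+x\ge\min\{2,2^x\}$ for $x\ge0$. Since $k\le s$, Lemma~\ref{LemPair} gives
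\[
\PP[f(U)\le f(S)]\;\le\;2^{\,s-n/2}+\bigl(\sqrt2\cdot2^{-m\M^2/8}\bigr)^k .
\]
There are fewer than $\binom ps$ competitors in all, and at most
$s^k(p-s)^k\le(p^2/4)^k$ with a given $k$. Setting $\delta=p^2\,2^{-m\M^2/8}$,
we obtain
\[
\perr(\LS)\;\le\;\binom ps\,2^{\,s-n/2}+\sum_{k\ge1}(\delta/2)^k .
\]
If $\delta\le1$ the series is at most $\delta$, and if $\delta>1$
then~\eqref{EqnFinite} is trivial. This proves part~(a).

\myparagraph{Substituting the sample size} Under the hypotheses of part~(b),
\[
s<\frac n8,\qquad s\log\frac ps<\frac n{32},\qquad
\log(p-s)<\frac{n\M^2}{32}\le\frac{m\M^2}{28}.
\]
Insert these in~\eqref{EqnFinite}, along with $\binom ps\le(ep/s)^s$ and
$p\le(p-s)/(1-\alpha)$. Because
$\frac1{32}+\frac{1+\log2}{8}-\frac{\log 2}{2}<-\frac1{10}$ and
$\frac1{14}-\frac{\log2}{8}<-\frac1{70}$, the result is
\[
\perr(\LS)\;\le\;e^{-n/10}+(1-\alpha)^{-2}e^{-(n-s)\M^2/70}
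\;\longrightarrow\;0 .
\]
This completes the proof of Theorem~\ref{ThmSuff}.\qed

\medskip
For the variant with $\log(ep/s)$ and $\log p$ mentioned in
Section~\ref{SecResults}, the same three inequalities hold with $p$ in place
of $p-s$. The final bound then holds without the factor $(1-\alpha)^{-2}$.

\subsection{Proof of Theorem~\ref{ThmNec}}

\myparagraph{Change of measure} Let $N=\binom ps$ and $v=1+s\M^2$. Let $\PP_S$
be the law of $(X,Y)$ when the support is $S$. Let $\QQ$ be the law under
which $X$ is as before and $Y\sim N(0,vI_n)$ is independent of $X$, and put
$L_S=d\PP_S/d\QQ$. Then
\begin{equation}\label{EqnChange}
1-\perr(\phi)=\frac1N\,\EE_\QQ\sum_S L_S\,\mathbf 1\{\phi=S\}
\le\frac1N\,\EE_\QQ\Bigl(\sum_SL_S^2\Bigr)^{1/2}
\le\frac1N\Bigl(\sum_S\EE_\QQ L_S^2\Bigr)^{1/2}.
\end{equation}

\myparagraph{The second moment} The observations are independent, so
\[
\EE_\QQ L_S^2=\EE_{\PP_S}L_S
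=\Bigl(\sqrt v\;\EE_{\PP_S}\,e^{(Y_1^2/v-W_1^2)/2}\Bigr)^n .
\]
Under $\PP_S$, the variables $Y_1/\sqrt v$ and $W_1$ are jointly normal, with
unit variances and correlation $1/\sqrt v$. Their sum and difference are
therefore independent, with variances $2(1\pm1/\sqrt v)$. Hence the exponent
equals $\sqrt{1-1/v}\;zz'$ for independent standard normals $z,z'$.
By~\eqref{EqnGauss}, the inner expectation is
$\EE\,e^{(1-1/v)z^2/2}=\sqrt v$. Thus $\EE_\QQ L_S^2=v^n$,
and~\eqref{EqnChange} becomes~\eqref{EqnConverse}.

Finally, if $n<C'\M^{-2}\log(p/s)$, then
$v^n\le e^{ns\M^2}\le(p/s)^{C's}\le N^{C'}$. The last claim follows since
$N\ge p\ge2$.\qed

\section{Conclusion}\label{SecConclusion}

The sufficient condition rests on the inequality~\eqref{EqnKey}, which says
only that a smaller subspace is farther away. After it, the whole price of not
knowing the coefficients is a loss of $s$ observations and a factor of
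$\sqrt2$ for each missed index.

The argument also covers the correlated designs of~\cite{W09,GA}. Suppose the
rows of $X$ are independent $N(0,\Sigma)$ vectors with $\Sigma$ positive
definite. Let $\Sigma_{S\setminus U\mid U}$ be the conditional covariance of
the coordinates in $S\setminus U$ given those in $U$. Gaussian regression
gives $X\beta^*=X_U\theta+bG$ for a fixed vector $\theta$, where
$G\sim N(0,I_n)$ is independent of $X_U$ and
$b^2=(\beta^*_{S\setminus U})^T\Sigma_{S\setminus U\mid U}\,
\beta^*_{S\setminus U}$. With this choice of $b$ and $G$, the proof of
Lemma~\ref{LemPair} is unchanged. Theorem~\ref{ThmSuff} follows with $\M^2$
replaced by $\omega\M^2$, where $\omega$ is the least eigenvalue of these
conditional covariances over all competitors $U$. We have not tried to optimize
the numerical constants.

\appendix

\section{Dependence of the constant on $s/p$}\label{AppDense}

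This appendix is not used in the proofs above. Let $n=s+1$ with $s\ge2$. We
show that for any $\M,\varepsilon>0$ there is a distribution of $\beta^*$,
with uniform support and minimum magnitude $\M$, under which every decoder has
\begin{equation}\label{EqnDense}
1-\perr(\phi)\le\frac{1+\M^2}{\sqrt{p-s+1}}+\varepsilon .
\end{equation}

Choose a set $A$ of size $s-1$ uniformly and reveal it to the decoder. Choose
$J$ uniformly outside $A$, and set $S=A\cup\{J\}$ and $\beta^*_J=\M$.
Independently, draw $\beta^*_A$ uniformly from the cube $[\M,T]^{s-1}$. Let
$B$ be an $n\times2$ matrix, depending only on $X_A$, whose columns form an
orthonormal basis of $\Ra(X_A)^\perp$, and let $X_A^+=(X_A^TX_A)^{-1}X_A^T$.
Given $X$, observing $Y$ is equivalent to observing the two vectors
\[
B^TY=\M B^TX_J+B^TW,\qquad X_A^+Y=\beta^*_A+X_A^+(\M X_J+W).
\]
Given $(X,W,J)$, the second vector is uniform on a translate of the cube, and
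the translation does not depend on $T$. The total variation distance between
its law and that of $\beta^*_A$ therefore tends to zero as $T\to\infty$. By
dominated convergence, for large $T$ we may replace $X_A^+Y$ by $\beta^*_A$
while changing the success probability of every decoder by at most
$\varepsilon$.

After this replacement, the data consist of two parts. The first,
$(B^TX_{A^c},B^TY)$, is an instance of~\eqref{EqnModel} with two observations,
dimension $p-s+1$ and support $\{J\}$. The second,
$(\beta^*_A,X_A,(I-BB^T)X_{A^c})$, is independent of the first part and $J$
jointly. Conditioning on the second part and applying~\eqref{EqnConverse}
gives~\eqref{EqnDense}.

Now let $s\to\infty$, $p-s\to\infty$ and $\varepsilon\to0$, and take
$\M^2=\log(p-s)$. Then $\perr\to1$ for every decoder. Yet
$(n-s)\M^2\to\infty$, and condition~\eqref{EqnSuff} holds for large $s$
whenever $C\log(p/s)\le1$. So when $s/p\to\alpha$, any valid constant must be
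at least $1/\log(1/\alpha)$, and when $s/p\to1$ no constant is valid.

\end{document}
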